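\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\bfA{{\mathbf{A}}}
\def\bfB{{\mathbf{B}}}
\def\bfC{{\mathbf{C}}}
\def\bfX{{\mathbf{X}}}
\def\bfY{{\mathbf{Y}}}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\cS{{\mathcal{S}}}
\newcommand{\wt}{\widetilde}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title[The optimal condition for diagonal recurrences]{The optimal condition for regular variation in the stochastic recurrence equation with diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bfA$ be a random diagonal matrix and let $\bfX\eqd\bfA\bfX+\bfB$, where $\bfX$ is independent of $\bfA$ but may depend on $\bfB$ in any way. Under the Kesten--Goldie assumptions on $\bfA$, we find a condition on the law of $(\bfA,\bfB)$ that is necessary and sufficient for all solutions to have a tail measure in the nonstandard multivariate sense. For a coordinate of index $\alpha\le1$ it is the finiteness of the $\alpha$-th moment of $B_j$. For $\alpha>1$ a conditional Lorentz norm of $B_j$ must be finite as well. When only the moment is finite, we obtain the exact asymptotics of the largest possible tail.
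\end{abstract}
\maketitle

\section{Introduction}
In the stationary regime, the stochastic recurrence equation (SRE)
\begin{equation}\label{iterations}
\bfX_n=\bfA_n\bfX_{n-1}+\bfB_n
\end{equation}
in $\R^d$ leads to the identity in law
\begin{equation}\label{affine}
\bfX\eqd\bfA\bfX+\bfB .
\end{equation}
In the classical theory $\bfX$ is independent of the pair $(\bfA,\bfB)$. Here $\bfA=\mathrm{diag}(A_1,\dots,A_d)$ and, following Damek \cite{Dam}, we ask only that $\bfX$ be independent of $\bfA$. This covers recursions \eqref{iterations} in which $\bfA_n$ is fresh noise while $\bfB_n$ depends on the past. A single law of $(\bfA,\bfB)$ then has, in general, many solutions.

Suppose that $\E|A_j|^{\alpha_j}=1$ and put $\delta_tx=(t^{1/\alpha_1}x_1,\dots,t^{1/\alpha_d}x_d)$. The main theorem of \cite{Dam} states that the measures
\begin{equation}\label{regular}
t\,\P(\delta_{1/t}\bfX\in\cdot\,)
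\end{equation}
converge as $t\to\infty$, and describes the limit. Besides non-arithmeticity, it assumes that $\E|A_j|^{\alpha_j}\log^+|A_j|<\infty$ and that
\begin{equation}\label{old}
\E|B_j|^{\alpha_j+\eps}<\infty\quad\text{for some }\eps>0 .
\end{equation}
In the classical independent case $\eps=0$ is allowed. It is natural to ask whether this remains so in general and, if not, what the right hypothesis is.

We answer this for every law of $(\bfA,\bfB)$. If $\alpha_j\le1$, the condition $\E|B_j|^{\alpha_j}<\infty$ is necessary and sufficient. If $\alpha_j>1$, one needs in addition, and exactly,
\begin{equation}\label{new}
\E\Big[|A_j|^{\alpha_j-1}\int_0^\infty\P(|B_j|>s\mid\bfA)^{1/\alpha_j}\,ds\Big]<\infty .
\end{equation}
Under these conditions we give a formula for the limit and show that the convergence is uniform over all solutions. When \eqref{new} fails, the largest tail of $X_j$ exceeds $t^{-\alpha_j}$ by an unbounded slowly varying factor, which we compute. An example shows that the spectral measure may then fail to exist.

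\subsection{Earlier results}
Power tails for \eqref{affine} go back to Kesten \cite{Kes} and Goldie \cite{Gol}. Our formula for the limit is a version of Goldie's formula for the tail constant. Similarities were treated in \cite{BDGHU}, and diagonal matrices driven by a single random variable in \cite{MW}. General diagonal matrices and dependent $\bfB$ were introduced in \cite{Dam}, partly with a view to Gaussian multiplicative chaos \cite{Won}. The later paper \cite{DM} finds the rate of simultaneous extremes in the independent case, which is a different question from ours.

In the independent one dimensional case, slowly varying corrections arise when $\E|B|^\alpha=\infty$ \cite{DK} or $\E|A|^\alpha\log^+|A|=\infty$ \cite{Kev}. The corrections found here occur with both moments finite and are caused by dependence. They are related in spirit to those for asymptotically homogeneous Markov chains whose jumps converge slowly \cite{DKW}; see \cite{Kor} for the connection of such chains with perpetuities. In that theory the transition kernel is given, whereas we know only the law of the coefficients.

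\subsection{The method}
The renewal argument of \cite{Dam} uses moments of $\bfX$ of order below $\alpha_j$, and this is where \eqref{old} enters. We work at the critical order throughout. Testing \eqref{affine} against $(|x|\wedge t)^\alpha$ produces a nonnegative kernel, which bounds the tail in terms of itself. Limit points of \eqref{regular} are then described by the Choquet--Deny theorem, and the same kernel identifies them.

The use of the Choquet--Deny theorem on limit points is classical in renewal theory \cite[Chapter XI]{Fel}; compare \cite{BBE} for the critical affine recursion. The decomposition into blocks, and the weight that gives asymptotic independence, come from \cite{MW,Dam}. Necessity rests on a solution in which $X_j$ and $B_j$ are conditionally comonotone, up to the sign of $A_j$.

\section{Main results}
To cover the classical and the dependent setting at once, we fix the law of a pair $(W,\bfB)$, where $W$ is a random vector and $\bfA$ is a Borel function of $W$. A \emph{solution} is a random vector $\bfX$, defined together with a copy of $(W,\bfB)$, such that
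\[
\bfX\text{ is independent of }W\qquad\text{and}\qquad \bfX\eqd\bfY:=\bfA\bfX+\bfB .
\]
We write $\cS$ for the class of all solutions. The choice $W=\bfA$ is the setting of \cite{Dam}, and $W=(\bfA,\bfB)$ is the classical one.

The assumptions on $\bfA$ are, for every $j$,
\begin{gather}
\text{the law of }\log|A_j|\text{ given }A_j\ne0\text{ is non-arithmetic},\tag{A0}\label{A0}\\
\E|A_j|^{\alpha_j}=1\text{ for some }\alpha_j>0,\tag{A1}\label{A1}\\
\E|A_j|^{\alpha_j}\log^+|A_j|<\infty.\tag{A2}\label{A2}
\end{gather}
By Jensen's inequality, \eqref{A0} and \eqref{A1} give $\E|A_j|^s<1$ for $0<s<\alpha_j$. The conditions on $\bfB$ are
\begin{gather}
\E|B_j|^{\alpha_j}<\infty\quad\text{for every }j,\tag{B1}\label{B1}\\
\int_0^\infty\E\big[|A_j|^{\alpha_j-1}\,\P(|B_j|>s\mid W)^{1/\alpha_j}\big]\,ds<\infty\quad\text{whenever }\alpha_j>1.\tag{B2}\label{B2}
\end{gather}

Let $|x|_\alpha=\max_j|x_j|^{\alpha_j}$, so that $|\delta_tx|_\alpha=t|x|_\alpha$, and let $\omega(x)=\delta_{1/|x|_\alpha}x$ for $x\ne0$. We write $i\sim j$ if $|A_i|^{\alpha_i}=|A_j|^{\alpha_j}$ a.s. The equivalence classes $I_1,\dots,I_p$ are called \emph{blocks}. Let $x^{(l)}$ be the projection of $x$ on the coordinate subspace of $I_l$, and let $S_l$ be the sphere $\{|x|_\alpha=1\}$ of that subspace. Put
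\[
a_l=|A_j|^{\alpha_j}\quad(j\in I_l),\qquad m_l=\E\,a_l\log a_l\in(0,\infty].
\]
Let $K_l\subset\{-1,1\}^{I_l}$ be the group generated by the values that $k_l=(\mathrm{sign}\,A_j)_{j\in I_l}$ takes with positive probability on $\{a_l>0\}$. It acts by coordinatewise multiplication, and $\bfA x^{(l)}=\delta_{a_l}k_lx^{(l)}$ on $\{a_l>0\}$.

Finally, $\bfC$ denotes the space of bounded continuous functions on $\R^d$ that vanish near $0$. The limit measures will be of the form
\begin{equation}\label{form}
\langle f,\Lambda\rangle=\sum_{l=1}^p\int_0^\infty\!\!\int_{S_l}f(\delta_s\omega)\,\nu_l(d\omega)\,\frac{ds}{s^2},\qquad\nu_l\text{ finite and $K_l$-invariant}.
\end{equation}

\begin{thm}\label{main}
Suppose that \eqref{A0}, \eqref{A1}, \eqref{B1} and \eqref{B2} hold. Then $\cS\neq\emptyset$, and every solution has a measure $\Lambda^{\bfX}$ of the form \eqref{form} such that
\begin{equation}\label{conv}
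\lim_{t\to\infty}\ \sup_{\bfX\in\cS}\big|t\,\E f(\delta_{1/t}\bfX)-\langle f,\Lambda^{\bfX}\rangle\big|=0,\qquad f\in\bfC .
\end{equation}
For a $K_l$-invariant Lipschitz function $\varphi$ on $S_l$, let $\Phi(x)=|x|_\alpha\varphi(\omega(x))$, $\Phi(0)=0$. Then
\begin{equation}\label{formula}
\int_{S_l}\varphi\,d\nu_l=\frac1{m_l}\,\E\big[\Phi(\bfY^{(l)})-\Phi(\bfA\bfX^{(l)})\big],
\end{equation}
where the expectation converges absolutely and $1/\infty=0$. In particular,
\[
\lim_{t\to\infty}t\,\P(|\bfX|_\alpha>t)=c_\infty:=\sum_l\nu_l(S_l),
\]
and if $c_\infty>0$, the law of $\omega(\bfX)$ given $|\bfX|_\alpha>t$ tends weakly to $c_\infty^{-1}\sum_l\nu_l$.
\end{thm}

The conditions on $\bfB$ cannot be weakened, whatever the law of $(W,\bfB)$ is.

\begin{thm}\label{iff}
Suppose that \eqref{A0}--\eqref{A2} hold. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cS\ne\emptyset$, and for every solution and every $f\in\bfC$ the quantity $t\,\E f(\delta_{1/t}\bfX)$ has a finite limit as $t\to\infty$.
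\item[(ii)] $\cS\ne\emptyset$, and $\sup_{t>0}t\,\P(|\bfX|_\alpha>t)<\infty$ for every solution.
\item[(iii)] \eqref{B1} and \eqref{B2} hold.
\end{enumerate}
\end{thm}

\noindent{\bf Remark.} By H\"older's inequality the integrand in \eqref{B2} is at most $\P(|B_j|>s)^{1/\alpha_j}$. So \eqref{B2} follows from the Lorentz condition
\begin{equation}\label{lorentz}
\int_0^\infty\P(|B_j|>s)^{1/\alpha_j}\,ds<\infty ,
\end{equation}
and it is equivalent to \eqref{lorentz} when $B_j$ is independent of $W$. Another application of H\"older's inequality shows that \eqref{lorentz} holds if $\E|B_j|^{\alpha_j}(\log^+|B_j|)^\gamma<\infty$ for some $\gamma>\alpha_j-1$. Thus Theorem \ref{main} contains the main theorem of \cite{Dam}. If $\bfB$ is a function of $W$, the integral in \eqref{B2} equals $\E|A_j|^{\alpha_j-1}|B_j|$, which is finite by \eqref{B1}. Thus it contains the classical case too.

\medskip
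\noindent{\bf Remark.} As in \cite{Dam}, $c_\infty$ may vanish. If \eqref{A2} holds, $A_j,B_j,X_j\ge0$ and $\P(B_j>0)>0$ for some $j$, then \eqref{formula}, applied to that coordinate alone, gives $c_\infty>0$. Assumption \eqref{A2} is not needed in Theorem \ref{main}. We do use it for necessity, and we make no claim about necessity without it.

\medskip
The third theorem describes the gap between \eqref{B1} and \eqref{B2}. Fix $j$ with $\alpha=\alpha_j>1$. Let $\chi=1$ on $\{A_j\ge0\}$ and $\chi=-1$ on $\{A_j<0\}$, and put
\[
\ell_\pm(t)=\int_0^t\E\big[|A_j|^{\alpha-1}\P(\pm\chi B_j>s\mid W)^{1/\alpha}\big]ds,
\]
\[
\Psi(t)=\begin{cases}\ell_+(t)^\alpha+\ell_-(t)^\alpha&\text{if }A_j\ge0\text{ a.s.},\\[2pt]
2^{1-\alpha}\big(\ell_+(t)+\ell_-(t)\big)^\alpha&\text{otherwise.}\end{cases}
\]
Condition \eqref{B2} fails at $j$ exactly when $\Psi(t)\to\infty$.

\begin{thm}\label{worst}
Suppose that \eqref{A0}--\eqref{A2} and \eqref{B1} hold and that \eqref{B2} fails at $j$. Then $\Psi$ is slowly varying, $\Psi(t)=o((\log t)^{\alpha-1})$, and
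\begin{equation}\label{sup}
\sup_{\bfX\in\cS}\P(|X_j|>t)\sim\frac{\Psi(t)}{\big(\E|A_j|^\alpha\log|A_j|\big)^\alpha}\;t^{-\alpha},\qquad t\to\infty .
\end{equation}
There is a single solution for which $\P(|X_j|>t)$ has these asymptotics.
\end{thm}

The proofs are arranged as follows. Section \ref{marginal} bounds the marginal tails and Section \ref{limitpoints} describes the limit points of \eqref{regular}. Theorem \ref{main} is deduced in Section \ref{conclusion}. Theorems \ref{worst} and \ref{iff} are proved in Sections \ref{onedim} and \ref{necessity}. The Appendix contains two elementary computations.

\subsection{Examples}
\leavevmode

\medskip
\noindent{\bf GARCH(1,1) with a random intercept.} The squared volatility satisfies \eqref{iterations} with $A=c_1\xi^2+c_2$, where $\xi$ is standard normal. Let $W=A$ and let $\E A^\alpha=1$ with $\alpha>1$. Suppose that the intercept $B\ge0$ is independent of $A$ and
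\[
\P(B>s)\sim s^{-\alpha}(\log s)^{-\gamma},\qquad\gamma>1 .
\]
If $B$ is also independent of the current state, then $\P(X>t)\sim ct^{-\alpha}$ for every such $\gamma$. If it may depend on the state, $t^\alpha\P(X>t)$ is bounded for all solutions if and only if $\gamma>\alpha$. For $1<\gamma<\alpha$,
\[
\sup_{X\in\cS}\P(|X|>t)\sim\Big(\frac{\alpha\,\E A^{\alpha-1}}{(\alpha-\gamma)\,\E A^\alpha\log A}\Big)^{\alpha}t^{-\alpha}(\log t)^{\alpha-\gamma}.
\]

\medskip
\noindent{\bf A solution without a spectral measure.} Let $\alpha>1$ and let $A>0$ be bounded away from $0$ and $\infty$, with $\log A$ non-arithmetic and $\E A^\alpha=1$. Let $R\geq1$ be independent of $A$ with $R\eqd R':=AR+1$, so that $t^\alpha\P(R>t)\to c>0$. Put $\theta(r)=\sin\log\log\log(r+16)$ and
\[
\bfA=\mathrm{diag}(A,A),\qquad\bfX=(R,R\theta(R)),\qquad\bfB=\big(1,\;R'\theta(R')-AR\theta(R)\big).
\]
Then $\bfA\bfX+\bfB=(R',R'\theta(R'))\eqd\bfX$. Since $R'/R$ stays in a compact subset of $(0,\infty)$, the mean value theorem gives
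\[
|B_2|\le C+\frac{CR}{\log(R+16)\log\log(R+16)} .
\]
As $\int^\infty dt/(t\log t\,(\log\log t)^\alpha)<\infty$, we have $\E|B_2|^\alpha(\log^+|B_2|)^{\alpha-1}<\infty$. Now $|\bfX|_\alpha=R^\alpha$ has an exact power tail and $\omega(\bfX)=(1,\theta(R))$. Given $R>t$, the ratio $R/t$ is tight, so $\theta(R)-\theta(t)\to0$ in probability. Hence the conditional laws of $\omega(\bfX)$ do not converge. Regular variation itself can therefore fail under \eqref{B1}, even with an additional logarithmic moment of order $\alpha-1$.

\section{Marginal estimates}\label{marginal}
From now on \eqref{A0} and \eqref{A1} are in force. Constants $C$ may depend on the law of $(W,\bfB)$ and on test functions. Unless a single solution is being considered, they do not depend on the solution.

In this section we fix a coordinate and omit its index. We write $a=|A|^\alpha$, $m=\E a\log a$ and $\|\cdot\|$ for the $L^\alpha$ norm. Define
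\[
w(r)=r\wedge1-\E(ar\wedge1),\qquad r\ge0 .
\]
If $R\ge0$ is independent of $a$, then
\begin{equation}\label{identity}
\E[R\wedge t-aR\wedge t]=t\,\E w(R/t).
\end{equation}

\begin{lem}\label{kernel}
The function $w$ is continuous, $0\le w\le1$, $w(1)>0$ and $\int_0^\infty w(r)r^{-2}dr=m$. If $\lambda$ is a measure on $(0,\infty)$ with $\lambda(r,\infty)\le1/r$ for $r\le1$, then
\begin{equation}\label{small}
\int_{(0,\eps]}w\,d\lambda\le\E\,a\log^+(\eps a),\qquad0<\eps\le1 .
\end{equation}
\end{lem}
\begin{proof}
Since $\E a=1$, we have $w(r)=\E(ar-1)^+$ for $r\le1$ and $w(r)=\E(1-ar)^+$ for $r\ge1$. Also $\P(a<1)>0$. This gives the first three claims. Integration gives $\int w(r)r^{-2}dr=\E[a\log a-a+1]=m$. For $r\le1$ we have $w(r)=\int_0^r\E[a;as>1]\,ds$, so the integral in \eqref{small} is at most $\int_0^\eps\E[a;as>1]\,ds/s=\E a\log^+(\eps a)$.
\end{proof}

Let $\Sigma=\{-1,1\}$. If $A\ge0$ a.s., we also allow $\Sigma=\{1\}$ and $\Sigma=\{-1\}$. For a solution $X$ put
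\[
Z=\max_{\sigma\in\Sigma}(\sigma X)^+,\qquad Z'=\max_{\sigma\in\Sigma}(\sigma Y)^+,\qquad Q=\sum_{\sigma\in\Sigma}(\sigma\chi B)^+\mathbf 1_{\{\sigma X>0\}},
\]
where $\chi=\pm1$ is the sign of $A$, as in Section 2. Then $Z'\eqd Z$, $|Z'-|A|Z|\le|B|$ and $Q\le|B|$. Let
\begin{gather*}
h(t)=t^\alpha\P(Z>t),\qquad H(t)=1+\sup_{s\le t}h(s),\\
D(t)=\E\big[(Z'\wedge t)^\alpha-(|A|Z\wedge t)^\alpha\big].
\end{gather*}
For $\alpha>1$ we also use the nondecreasing function
\[
J(t)=\E\big[Q|A|^{\alpha-1}(Z\wedge t)^{\alpha-1}\big].
\]

\begin{lem}\label{apriori}
Assume \eqref{B1}. If $\alpha\le1$, then $h\le C$. If $\alpha>1$, then for all $t>0$ and $\eta>0$,
\begin{equation}\label{hJ}
h(t)\le C(1+J(t)),\qquad D(t)\le(\alpha+\eta)J(t)+C_\eta .
\end{equation}
\end{lem}
\begin{proof}
By \eqref{identity}, $D(t)=t^\alpha\E w(Z^\alpha/t^\alpha)$. Choose $\rho>1$ such that $w\ge w(1)/2$ on $[1,\rho^\alpha]$. Then $t^\alpha\P(t<Z\le\rho t)\le CD(t)$, and so
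\begin{equation}\label{geom}
h(t)\le C\sum_{k\ge0}\rho^{-k\alpha}D(\rho^kt).
\end{equation}
If $\alpha\le1$, then $D\le\E|B|^\alpha$ and we are done.

Let $\alpha>1$. On $\{\sigma X>0\}$, $\sigma\in\Sigma$, we have $|Y|=\big||A|Z+\sigma\chi B\big|$, and on $\{Z=0\}$ we have $Z'\le|B|$. Hence $Z'\le\max(|A|Z+Q,|B|)$. The inequality $(x+y)^\alpha-x^\alpha\le(\alpha+\eta)x^{\alpha-1}y+C_\eta y^\alpha$, $x,y\ge0$, now yields
\[
D(u)\le(\alpha+\eta)\,\E\big[Q(|A|Z\wedge u)^{\alpha-1}\big]+C_\eta .
\]
For $u=\rho^kt$ we have $|A|Z\wedge u\le\rho^k(|A|Z\wedge t)$. Moreover, by H\"older's inequality,
\[
\E\big[Q(|A|Z\wedge t)^{\alpha-1}\big]\le J(t)+t^{\alpha-1}\E[Q;Z>t]\le J(t)+\|B\|\,h(t)^{1-1/\alpha}.
\]
Thus \eqref{geom} gives $h\le C(1+J+h^{1-1/\alpha})$. Since $h(t)$ is finite, the first bound in \eqref{hJ} follows. It implies $h^{1-1/\alpha}\le\eta J+C_\eta$, and the last two displays with $k=0$ give the second bound.
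\end{proof}

\begin{lem}\label{HL}
Let $\alpha>1$ and $g(s)=\E[|A|^{\alpha-1}\P(|B|>s\mid W)^{1/\alpha}]$. Let $R\ge0$ be independent of $W$, with $\P(R>z)\le Mz^{-\alpha}$ for all $z>0$. Then for every event $F$,
\[
\E\big[|B||A|^{\alpha-1}R^{\alpha-1};F\big]\le\alpha M^{1-1/\alpha}\int_0^\infty\min\big(g(s),\P(F)^{1/\alpha}\big)\,ds .
\]
\end{lem}
\begin{proof}
Let $F_s=F\cap\{|B|>s\}$ and $p_s=\P(F_s\mid W)$. Then
\[
\E[R^{\alpha-1}\mathbf 1_{F_s}\mid W]\le\int_0^\infty(\alpha-1)z^{\alpha-2}\min(p_s,Mz^{-\alpha})\,dz=\alpha M^{1-1/\alpha}p_s^{1/\alpha}.
\]
The quantity $\E|A|^{\alpha-1}p_s^{1/\alpha}$ is at most $g(s)$ and, by H\"older's inequality, at most $\P(F)^{1/\alpha}$. It remains to integrate over $s$.
\end{proof}

\begin{cor}\label{bounded}
Under \eqref{B1} and \eqref{B2}, $t\,\P(|\bfX|_\alpha>t)\le C$ for all $t>0$ and all solutions.
\end{cor}
\begin{proof}
It suffices to bound $h$ for each coordinate with $\alpha>1$, taking $\Sigma=\{-1,1\}$. Lemma \ref{HL} with $R=Z\wedge t$ and $M=H(t)$ gives $J(t)\le CH(t)^{1-1/\alpha}$. By \eqref{hJ}, $H(t)\le C(1+H(t)^{1-1/\alpha})$. As $H(t)\le1+t^\alpha$ is finite, $H(t)\le C$.
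\end{proof}

\section{Homogeneity and asymptotic independence}\label{limitpoints}
We use the following theorem of Choquet and Deny \cite{CD}. Let $\mu$ be a probability measure on a second countable locally compact abelian group. If $u$ is bounded and continuous and $u(g)=\int u(gg')\mu(dg')$ for all $g$, then $u$ is invariant under the closed subgroup generated by the support of $\mu$.

\begin{lem}\label{liouville}
Let $\lambda$ be a measure on $\R^d\setminus\{0\}$ with $\lambda(|x|_\alpha>r)\le1/r$ for $r>0$. If
\begin{equation}\label{invariant}
\int\E f(\bfA x)\,\lambda(dx)=\int f\,d\lambda,\qquad f\in C_c(\R^d\setminus\{0\}),
\end{equation}
then $\lambda$ is of the form \eqref{form}.
\end{lem}
\begin{proof}
Both sides of \eqref{invariant} define Radon measures, so it extends to indicators of Borel subsets of $\R^d\setminus\{0\}$.

{\bf Step 1. Different blocks.} Let $i\in I_l$, $j\in I_q$, $l\ne q$, and
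\[
T(s,t)=\sqrt{st}\;\lambda\big(|x_i|^{\alpha_i}>s,\ |x_j|^{\alpha_j}>t\big)\le\frac{\sqrt{st}}{\max(s,t)}\le1 .
\]
By \eqref{invariant}, $T(s,t)=\E[\sqrt{a_la_q}\,T(s/a_l,t/a_q);\,a_la_q>0]$. But
\[
\E\sqrt{a_la_q}=1-\tfrac12\E(\sqrt{a_l}-\sqrt{a_q})^2<1,
\]
so $\sup T=0$. Hence $\lambda$ is carried by the union of the subspaces of the blocks. These are preserved by $\bfA$, so the restriction $\lambda_l$ of $\lambda$ to the $l$-th subspace satisfies \eqref{invariant}.

{\bf Step 2. One block.} For $f\in C_c(\R^d\setminus\{0\})$ consider the function
\[
u(s,k)=e^{-s}\int f(\delta_{e^s}kx)\,\lambda_l(dx)
\]
on the group $\R\times K_l$. It is continuous, and it is bounded by the tail assumption. By \eqref{invariant},
\[
u(s,k)=\E\big[a_l\,u(s+\log a_l,\,kk_l);\,a_l>0\big].
\]
We apply the Choquet--Deny theorem to the law $\mu$ of $(\log a_l,k_l)$ under $a_l\,d\P$. The closed subgroup generated by its support contains $(2\log a_l,1)$ a.s. on $\{a_l>0\}$. By \eqref{A0} it contains $\R\times\{1\}$, and hence it equals $\R\times K_l$. So $u$ is constant. This means that $\lambda_l$ is $K_l$-invariant and $\lambda_l(\delta_sE)=s^{-1}\lambda_l(E)$ for Borel sets $E$. Therefore \eqref{form} holds with $\nu_l(U)=\lambda_l(|x|_\alpha>1,\ \omega(x)\in U)$.
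\end{proof}

For a function $\varphi$ on $S_l$ and $0<t\le\infty$ we write
\[
\Phi_t(x)=(|x|_\alpha\wedge t)\,\varphi(\omega(x)),\qquad\Phi_t(0)=0 .
\]
In the next statement the law of $\bfA$ is fixed, but the law of the additive term may vary.

\begin{prop}\label{compact}
Let $\bfX_n$ be independent of $\bfA$, with $\bfX_n\eqd\bfY_n=\bfA\bfX_n+\bfB_n$. Let $t_n\to\infty$, and let $V\ge1$ be nondecreasing and slowly varying. Suppose that
\[
t\,\P(|\bfX_n|_\alpha>t)\le V(t)\ \text{ for all }t,n,\qquad t_n\P(|\bfB_n|_\alpha>\eps t_n)\to0\ \text{ for all }\eps>0 .
\]
Put $\lambda_n=V(t_n)^{-1}t_n\P(\delta_{1/t_n}\bfX_n\in\cdot\,)$ and
\[
\Delta_{n,l}(\varphi)=V(t_n)^{-1}\E\big[\Phi_{t_n}(\bfY_n^{(l)})-\Phi_{t_n}(\bfA\bfX_n^{(l)})\big].
\]
Then there is a measure $\lambda$ of the form \eqref{form} such that, along a subsequence, $\langle f,\lambda_n\rangle\to\langle f,\lambda\rangle$ for all $f\in\bfC$. Along this subsequence:
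\begin{enumerate}
\item[(a)] if $m_l<\infty$, then $\Delta_{n,l}(\varphi)\to m_l\int\varphi\,d\nu_l$ for every continuous $K_l$-invariant $\varphi$;
\item[(b)] if $m_l=\infty$ and $\Delta_{n,l}(1)$ is bounded, then $\nu_l=0$.
\end{enumerate}
\end{prop}
\begin{proof}
{\bf Step 1. Compactness.} We have
\begin{equation}\label{tails}
\lambda_n(|x|_\alpha>r)\le\frac{V(rt_n)}{rV(t_n)} .
\end{equation}
The right side tends to $1/r$, and for $r\le1$ it is at most $1/r$. So a subsequence converges vaguely on $\R^d\setminus\{0\}$ to some $\lambda$ with $\lambda(|x|_\alpha>r)\le1/r$. By \eqref{tails} no mass escapes to infinity, so the convergence holds for all $f\in\bfC$.

{\bf Step 2. Invariance.} Let $f\in C_c(\R^d\setminus\{0\})$ vanish on $\{|x|_\alpha\le2r\}$, where $r\le1/2$. Let $o_f(\eps)=\sup\{|f(x+y)-f(x)|:x\in\R^d,\ |y|_\alpha\le\eps\}$. If $\eps$ is small and $|y|_\alpha\le\eps$, then $f(x+y)=f(x)=0$ whenever $|x+y|_\alpha\le r$. Therefore
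\begin{align*}
\Big|\int f\,d\lambda_n-\int\E f(\bfA x)\,\lambda_n(dx)\Big|&\le\frac{t_n}{V(t_n)}\E\big|f(\delta_{1/t_n}\bfY_n)-f(\delta_{1/t_n}\bfA\bfX_n)\big|\\
&\le2\|f\|_\infty\,t_n\P(|\bfB_n|_\alpha>\eps t_n)+o_f(\eps)/r ,
\end{align*}
and the left side tends to $0$. For a fixed value of $\bfA$ the function $x\mapsto f(\bfA x)$ belongs to $\bfC$. By \eqref{tails}, its integral against $\lambda_n$ is bounded by $\|f\|_\infty\max(1,a_1,\dots,a_p)/r$, which is integrable. Dominated convergence gives \eqref{invariant}, and Lemma \ref{liouville} applies.

{\bf Step 3. Identification.} Let $w_l$ be the kernel of Lemma \ref{kernel} for $a=a_l$. Since $\varphi$ is $K_l$-invariant, $\Phi_t(\bfA x^{(l)})=(a_l|x^{(l)}|_\alpha\wedge t)\varphi(\omega(x^{(l)}))$ a.s. Using $\bfY_n\eqd\bfX_n$ and independence, as in \eqref{identity}, we get
\[
\Delta_{n,l}(\varphi)=\int w_l(|x^{(l)}|_\alpha)\,\varphi(\omega(x^{(l)}))\,\lambda_n(dx),
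\]
the integrand being $0$ where $x^{(l)}=0$. Multiply the integrand by $\psi(|x^{(l)}|_\alpha/\eps)$, where $\psi$ is continuous and nondecreasing, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. The product belongs to $\bfC$, so its integral converges to
\[
\int_0^\infty\psi(s/\eps)\,w_l(s)\,\frac{ds}{s^2}\ \int_{S_l}\varphi\,d\nu_l .
\]
The first factor tends to $m_l$ as $\eps\to0$. Since $w_l\ge0$, this proves (b). By \eqref{small} and \eqref{tails}, the cutoff changes $\Delta_{n,l}(\varphi)$ by at most $\|\varphi\|_\infty\E a_l\log^+(\eps a_l)$. If $m_l<\infty$, this tends to $0$ with $\eps$, which proves (a).
\end{proof}

\begin{cor}\label{scalar}
Let $d=1$ and assume \eqref{A2}. Consider a family of triples $(X,A,B)$ with the same law of $A$, in which $X$ is independent of $A$ and $X\eqd Y=AX+B$. Suppose that, over the family, $t^\alpha\P(|B|>t)\to0$ uniformly and $t^\alpha\P(|X|>t)\le V(t)$ for all $t>0$, with $V$ as in Proposition \ref{compact}. Then, uniformly over the family,
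\[
m\,t^\alpha\P(|X|>t)=\E\big[(|Y|\wedge t)^\alpha-(|AX|\wedge t)^\alpha\big]+o(V(t)).
\]
If $\P(A<0)>0$, then also $t^\alpha(\P(X>t)-\P(X<-t))=o(V(t))$ uniformly.
\end{cor}
\begin{proof}
Otherwise one of the claims fails along a sequence of triples and levels. Apply Proposition \ref{compact} to this sequence, with $V(t^{1/\alpha})$ in place of $V(t)$ and with $\varphi=1$. The limit $\lambda$ has no atoms, and it is symmetric if $\P(A<0)>0$. So both claims hold along a subsequence, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{conclusion}
{\bf Step 1. Existence.} Let $(\bfA_k,\bfB_k)$ be independent copies of $(\bfA,\bfB)$, independent of $(W,\bfB)$. The series
\begin{equation}\label{series}
\bfX=\sum_{k\ge1}\bfA_1\cdots\bfA_{k-1}\bfB_k
\end{equation}
converges a.s., because $\E|A_j|^s<1$ and $\E|B_j|^s<\infty$ for $0<s<\min(1,\alpha_j)$. Its sum is a solution.

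{\bf Step 2. Removing the truncation.} Let $\varphi$ be a Lipschitz function on $S_l$, and let $N=\max(|\bfY^{(l)}|_\alpha,|\bfA\bfX^{(l)}|_\alpha)$. Then $N\le C(a_l|\bfX|_\alpha+|\bfB|_\alpha)$. By Lemma \ref{lip}, for all $0<t\le\infty$,
\[
\big|\Phi_t(\bfY^{(l)})-\Phi_t(\bfA\bfX^{(l)})\big|\le C\sum_{j\in I_l,\,\alpha_j\le1}|B_j|^{\alpha_j}+C\sum_{j\in I_l,\,\alpha_j>1}|B_j|N^{1-1/\alpha_j}\le CG,
\]
where
\[
G=|\bfB|_\alpha+\sum_{j:\,\alpha_j>1}|B_j||A_j|^{\alpha_j-1}|\bfX|_\alpha^{1-1/\alpha_j}.
\]
By Corollary \ref{bounded}, Lemma \ref{HL} applies to $R=|\bfX|_\alpha^{1/\alpha_j}$ with a constant $M$ that does not depend on the solution. With \eqref{B1} and \eqref{B2} it shows that the variables $G$, $\bfX\in\cS$, are uniformly integrable. On $\{N\le t\}$ the functions $\Phi_t$ and $\Phi=\Phi_\infty$ agree at both points, and $\P(N>t)\le C/t$ by Corollary \ref{bounded}. Hence
\begin{equation}\label{untruncated}
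\E\big[\Phi_t(\bfY^{(l)})-\Phi_t(\bfA\bfX^{(l)})\big]\longrightarrow\E\big[\Phi(\bfY^{(l)})-\Phi(\bfA\bfX^{(l)})\big]
\end{equation}
uniformly over $\cS$, and both sides are bounded.

{\bf Step 3. Convergence.} By Corollary \ref{bounded} and \eqref{B1}, Proposition \ref{compact} applies with a constant $V$ to any sequence of solutions and any $t_n\to\infty$. Take first a fixed solution. By \eqref{untruncated}, every limit point of \eqref{regular} is of the form \eqref{form} and satisfies \eqref{formula}. A $K_l$-invariant measure is determined by the integrals of $K_l$-invariant Lipschitz functions. So the limit point is unique; we call it $\Lambda^{\bfX}$.

Now take arbitrary $\bfX_n\in\cS$ and $t_n\to\infty$. Pass to a subsequence along which $t_n\P(\delta_{1/t_n}\bfX_n\in\cdot\,)$ converges to a measure $\lambda$ of the form \eqref{form}. By Proposition \ref{compact}, \eqref{formula} and the uniformity in \eqref{untruncated}, the measures $\nu_l$ belonging to $\Lambda^{\bfX_n}$ converge weakly to those belonging to $\lambda$. For $f\in\bfC$ the function $\omega\mapsto\int_0^\infty f(\delta_s\omega)s^{-2}ds$ is continuous, so $\langle f,\Lambda^{\bfX_n}\rangle\to\langle f,\lambda\rangle$. This proves \eqref{conv}.

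Finally, $\Lambda^{\bfX}$ does not charge $\{|x|_\alpha=1\}$. So the convergence extends to $\varphi(\omega(x))\mathbf 1_{\{|x|_\alpha>1\}}$ with continuous $\varphi$, which gives the last two assertions. \qed

\section{One dimensional case: the largest tail}\label{onedim}
Here we prove Theorem \ref{worst}. We omit the index $j$ and use the notation of Section \ref{marginal}. We take $\Sigma=\{-1,1\}$ if $\P(A<0)>0$, and $\Sigma=\{1\}$ or $\Sigma=\{-1\}$ otherwise. Let $n$ be the cardinality of $\Sigma$ and $h_\sigma(t)=t^\alpha\P(\sigma X>t)$, so that $h=\sum_{\sigma\in\Sigma}h_\sigma$.

\subsection{Rearrangements}
For $0<v<1$ put
\begin{gather*}
x_\sigma(v)=\inf\{z\ge0:\P(\sigma X>z)\le v\},\\
b_\sigma(W,v)=\inf\{s\ge0:\P(\sigma\chi B>s\mid W)\le v\},\qquad\beta_\sigma(v)=\E|A|^{\alpha-1}b_\sigma(W,v).
\end{gather*}
By H\"older's inequality, $\int_0^1\beta_\sigma(v)^\alpha dv\le\E|B|^\alpha$. Define
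\[
L(t)=\sum_{\sigma\in\Sigma}\int_{t^{-\alpha}}^1\beta_\sigma(v)\,v^{1/\alpha-1}dv,\qquad t\ge1 .
\]
H\"older's inequality also gives, for $r\ge1$,
\begin{equation}\label{slow}
0\le L(rt)-L(t)\le\eps(t)\,(\log r)^{1-1/\alpha},
\end{equation}
where $\eps(t)$ is bounded and tends to $0$. Hence $1+L$ is slowly varying and $L(t)=o((\log t)^{1-1/\alpha})$. By Lemma \ref{Lell},
\begin{equation}\label{Leq}
L(t)=\alpha\sum_{\sigma\in\Sigma}\ell_\sigma(t)+O(1).
\end{equation}
This proves the assertions about $\Psi$.

The Hardy--Littlewood inequality \cite[Chapter 2]{BS} states that the integral of a product of two nonnegative functions is at most the integral of the product of their decreasing rearrangements. We apply it conditionally on $W$, which does not change the law of $X$, and obtain
\begin{equation}\label{rearr}
J(t)\le\sum_{\sigma\in\Sigma}\int_0^1\beta_\sigma(v)\,(x_\sigma(v)\wedge t)^{\alpha-1}dv .
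\end{equation}
The range $v<t^{-\alpha}$ contributes at most $2\|B\|$, by H\"older's inequality. On the remaining range we use $x_\sigma(v)\wedge t\le(H(t)/v)^{1/\alpha}$. This gives $J\le H^{1-1/\alpha}L+2\|B\|$, and by \eqref{hJ},
\begin{equation}\label{HLbound}
H(t)\le C(1+L(t))^\alpha,\qquad t\ge1 .
\end{equation}
In particular, $h$ is bounded uniformly over $\cS$ if $L$ is bounded.

\begin{lem}\label{upper}
If $L(t)\to\infty$, then $\sup_{\cS}h(t)\le(1+o(1))\,n^{1-\alpha}(L(t)/m)^\alpha$.
\end{lem}
\begin{proof}
By \eqref{HLbound}, Corollary \ref{scalar} applies with $V(t)=C(1+L(t\vee1))^\alpha$ to the equation $Z\eqd|A|Z+(Z'-|A|Z)$ and, if $n=2$, to $X$ itself. Thus, uniformly over $\cS$,
\begin{equation}\label{hD}
mh=D+o(L^\alpha),\qquad h_\sigma=h/n+o(L^\alpha)\quad(\sigma\in\Sigma).
\end{equation}
Let $\theta=\limsup_{t\to\infty}\sup_{\cS}(h(t)/n)^{1/\alpha}/L(t)$, which is finite. Take $\theta<\theta'<\theta''$. For large $z$, all solutions satisfy $h_\sigma(z)\le(\theta'L(z))^\alpha$. For $z=\theta''uL(u)$, \eqref{slow} gives $L(z)\sim L(u)$ as $u\to\infty$, so $\P(\sigma X>z)\le u^{-\alpha}$ for large $u$. Hence there is $u_0$, independent of the solution, such that
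\[
x_\sigma(u^{-\alpha})\le\theta''uL(u),\qquad u\ge u_0 .
\]
The ranges $v>u_0^{-\alpha}$ and $v<t^{-\alpha}$ contribute a bounded amount to \eqref{rearr}. Substituting $v=u^{-\alpha}$ in the rest, we get
\[
J(t)\le C+(\theta'')^{\alpha-1}\int_{u_0}^tL^{\alpha-1}dL\le C+(\theta'')^{\alpha-1}L(t)^\alpha/\alpha .
\]
Combine this with \eqref{hJ} and \eqref{hD}, and let $\eta\to0$ and $\theta''\to\theta$. We obtain $mn\theta^\alpha\le\theta^{\alpha-1}$, that is, $\theta\le1/(mn)$.
\end{proof}

\subsection{The comonotone solution}
Let $\bar q(W,\cdot)$ be the conditional quantile function of $\chi B$ given $W$. Let $U$ be uniform on $(0,1)$ and independent of $W$. We may realize $B$ as $\chi\bar q(W,U)$.

For an integrable quantile function $q$, let $\mathcal Tq$ be the quantile function of $Aq(U)+B$. The $L^1$ distance between two quantile functions is the smallest $L^1$ distance between random variables with the corresponding laws. Therefore
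\[
\int_0^1|\mathcal Tq_1-\mathcal Tq_2|\le\E|A|\int_0^1|q_1-q_2| .
\]
As $\alpha>1$, we have $\E|A|<1$, so $\mathcal T$ has a fixed point $q$. We call
\[
X=q(U),\qquad B=\chi\bar q(W,U)
\]
the \emph{comonotone solution}. It does not depend on $\Sigma$. Given $W$, both $(\sigma X)^+$ and $(\sigma\chi B)^+$ are nondecreasing functions of $\sigma U$, so \eqref{rearr} is an equality for this solution.

\begin{lem}\label{growth}
If $L(t)\to\infty$, then for the comonotone solution $J$ is slowly varying, $J(t)\to\infty$, and
\begin{equation}\label{lowerJ}
nm\,h_\sigma(t)\ge(\alpha-o(1))J(t),\qquad\sigma\in\Sigma .
\end{equation}
\end{lem}
\begin{proof}
{\bf Step 1. A shift.} Let $z_0=|q(1/2)|$ and $b_0=|\bar q(W,1/2)|$. Then $\E b_0^\alpha\le2\E|B|^\alpha$. For every $\sigma\in\Sigma$,
\begin{equation}\label{Zprime}
Z'\ge\sigma\chi Y=|A|\sigma X+\sigma\chi B .
\end{equation}
We claim that $Z$ is unbounded. If $Z\le z_1$ a.s., then also $Z'\le z_1$. On $\{\sigma(U-1/2)>0\}$ we have $\sigma X\ge-z_0$, so \eqref{Zprime} gives $\sigma\chi B\le z_1+z_0|A|$ there. By monotonicity in $U$ this bound holds a.s. Then each $\beta_\sigma$, $\sigma\in\Sigma$, is bounded, and so is $L$, a contradiction.

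If $\sigma X>z_0$, then $\sigma(U-1/2)>0$ and so $\sigma\chi B\ge-b_0$. Hence $Z'\ge|A|Z+Q-b_0$ on $\{Z>z_0\}$. Since $\E|A|^{\alpha-1}<1=\E|A|^\alpha$, we can choose $\kappa\ge z_0$ so large that
\[
T=\kappa(|A|-1)-b_0\quad\text{satisfies}\quad\tau:=\E|A|^{\alpha-1}T>0 .
\]
Note that $T\in L^\alpha$ is a function of $W$. Put $\wt Z=(Z-\kappa)^+$ and $\wt Z'=(Z'-\kappa)^+$. Then
\begin{equation}\label{shifted}
\wt Z'\ge|A|\wt Z+Q+T\quad\text{on }\{\wt Z>0\}.
\end{equation}
Let $\wt D$ and $\wt J$ be defined like $D$ and $J$, with $\wt Z,\wt Z'$ in place of $Z,Z'$ and with the same $Q$.

{\bf Step 2. A lower bound for $\wt D$.} Let $F_t=\{\max(Z,Z',|A|Z)>t\}$ and $\Gamma=\max(t,|A|(Z\wedge t))$. Outside $F_t$, by convexity and \eqref{shifted}, the integrand of $\wt D(t)$ is at least $\alpha(Q+T)|A|^{\alpha-1}(\wt Z\wedge t)^{\alpha-1}$. On $F_t$ it is at least $-\alpha t^{\alpha-1}|Q+T|$. Both bounds are trivial where $\wt Z=0$. Since $\wt Z$ is independent of $W$,
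\[
\wt D(t)\ge\alpha\wt J(t)+\alpha\tau\,\E(\wt Z\wedge t)^{\alpha-1}-2\alpha\,\E\big[|Q+T|\,\Gamma^{\alpha-1};F_t\big].
\]
We have $t^\alpha\P(|A|Z>t)\le H(t)\E\max(a,1)\le2H(t)$, so $t^\alpha\P(F_t)\le4H(t)$. Moreover,
\[
\E(\Gamma^\alpha-t^\alpha)=\E\Big[a\int_{t^\alpha/a}^{t^\alpha}\P(Z^\alpha>r)\,dr;\ a>1\Big]\le H(t)\,\E a\log^+a .
\]
Thus $\E[\Gamma^\alpha;F_t]\le CH(t)$, while $\|(Q+T)\mathbf 1_{F_t}\|\to0$. By H\"older's inequality and \eqref{hJ}, the last term in the bound for $\wt D(t)$ is $o(1+J(t))$.

{\bf Step 3. Conclusion.} For fixed $r>1$, H\"older's inequality and the independence of $A$ and $Z$ give
\begin{align*}
J(rt)-J(t)&\le(rt)^{\alpha-1}\E\big[|B||A|^{\alpha-1};Z>t\big]\\
&\le r^{\alpha-1}\|B\mathbf 1_{\{Z>t\}}\|\,h(t)^{1-1/\alpha}=o(1+J(t)).
\end{align*}
So $1+J$ is slowly varying. Also $|\wt Z'-|A|\wt Z|\le|B|+\kappa(1+|A|)\in L^\alpha$. Hence Corollary \ref{scalar} applies with $V=C(1+J)$ to $\wt Z$ and, if $n=2$, to $X$. Since $\wt Z\le Z$, it yields
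\begin{equation}\label{almost}
nm\,h_\sigma(t)\ge\alpha\wt J(t)+\alpha\tau\,\E(\wt Z\wedge t)^{\alpha-1}-o(1+J(t)).
\end{equation}

Suppose that $J$ is bounded. As $\P(\wt Z>0)>0$, \eqref{almost} gives $\liminf h_\sigma>0$. So $x_\sigma(v)\ge cv^{-1/\alpha}$ for small $v$, with $c>0$. Equality in \eqref{rearr} and $L\to\infty$ then force $J\to\infty$, a contradiction. Hence $J\to\infty$.

For $z>\kappa$ we have $\wt Z\wedge t\ge(1-\kappa/z)(Z\wedge t)$ on $\{Z>z\}$, while $\{Z\le z\}$ contributes at most $z^{\alpha-1}\|B\|$ to $J$. Therefore $\wt J\sim J$, and \eqref{almost} gives \eqref{lowerJ}.
\end{proof}

\begin{lem}\label{lower}
If $L(t)\to\infty$, the comonotone solution satisfies $h(t)\sim n^{1-\alpha}(L(t)/m)^\alpha$.
\end{lem}
\begin{proof}
Fix $0<\gamma<1$ and put $M(u)=\gamma\,(\alpha J(u)/(nm))^{1/\alpha}$. This function is nondecreasing and slowly varying, and it tends to infinity. For large $u$ and $z=uM(u)\ge u$, \eqref{lowerJ} gives
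\[
\P(\sigma X>z)\ge(1-o(1))\gamma^{-\alpha}u^{-\alpha}>u^{-\alpha}.
\]
So there is $u_0$ such that $M(u)\ge1$ and $x_\sigma(u^{-\alpha})\ge uM(u)$ for $u\ge u_0$.

Let $N(t)=\int_{u_0}^tM^{\alpha-1}dL$, which tends to infinity. If $u_0\le u\le t/M(t)$, then $uM(u)\le t$. Equality in \eqref{rearr} and \eqref{slow} give, for large $t$,
\[
J(t)\ge\int_{u_0}^{t/M(t)}M^{\alpha-1}dL\ge N(t)-CM(t)^{\alpha-1}(\log M(t))^{1-1/\alpha}=N(t)-o(J(t)).
\]
Hence $J\ge\gamma^\alpha N$ for large $t$, that is, $M^\alpha\ge\gamma_1N$ with $\gamma_1=\gamma^{2\alpha}\alpha/(nm)$. The functions $L$ and $N$ are locally absolutely continuous, and for almost all large $t$,
\[
\big((\gamma_1N)^{1/\alpha}\big)'=\frac{\gamma_1}\alpha(\gamma_1N)^{1/\alpha-1}M^{\alpha-1}L'\ge\frac{\gamma_1}\alpha L' .
\]
Therefore $M\ge(\gamma_1N)^{1/\alpha}\ge\gamma^{2\alpha}L/(nm)-C$. By \eqref{lowerJ}, $h_\sigma\ge M^\alpha$ for large $t$. Summing over $\sigma\in\Sigma$ and letting $\gamma\to1$, we get the lower bound. The upper bound is Lemma \ref{upper}.
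\end{proof}

\subsection{Proof of Theorem \ref{worst}}
Since $m=\alpha\E|A|^\alpha\log|A|$, \eqref{Leq} shows that, when $L\to\infty$,
\[
n^{1-\alpha}\Big(\frac{L(t)}m\Big)^\alpha\sim n^{1-\alpha}\Big(\frac{\sum_{\sigma\in\Sigma}\ell_\sigma(t)}{\E|A|^\alpha\log|A|}\Big)^\alpha .
\]
If $\P(A<0)>0$, Lemmas \ref{upper} and \ref{lower} with $n=2$ give the theorem for the scalar equation. If $A\ge0$, we add the results for $\Sigma=\{1\}$ and $\Sigma=\{-1\}$. A side on which $L$ is bounded is negligible by \eqref{HLbound}.

It remains to show that the comonotone solution is the $j$-th coordinate of a solution in $\R^d$. Complete the triple $(X_j,W,B_j)$ by drawing $\bfB$ from its conditional law given $(W,B_j)$. Let $\Pi(x,y,\cdot)$ be the resulting conditional law of $\bfB$ given $(X_j,W)=(x,y)$. Define a Markov chain as follows. Given the past, $W_k$ is an independent copy of $W$ and determines $\bfA_k$, the vector $\bfB_k$ has law $\Pi(X_{k-1,j},W_k,\cdot)$, and
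\[
X_{k,j}=A_{k,j}X_{k-1,j}+B_{k,j}.
\]
The law of $X_j$ is invariant, so the chain has a stationary version indexed by $k\in\Z$. In it, $(X_{k-1,j},W_k,\bfB_k)\eqd(X_j,W,\bfB)$. For $i\ne j$ put
\[
X_{k,i}=\sum_{r\le k}A_{k,i}\cdots A_{r+1,i}B_{r,i}.
\]
The factors in each term are independent, so the series converges a.s., as \eqref{series} does. Now $\bfX_0$ is independent of $W_1$ and $\bfX_0\eqd\bfX_1=\bfA_1\bfX_0+\bfB_1$. This is the required solution. \qed

\section{Proof of Theorem \ref{iff}}\label{necessity}
Theorem \ref{main} shows that (iii) implies (i). Choosing $f\in\bfC$ with $f\ge\mathbf 1_{\{|x|_\alpha>1\}}$, we see that (i) implies (ii). Assume (ii). By Theorem \ref{worst}, \eqref{B2} follows once we have proved \eqref{B1}.

For any solution, $|B_j|\le|Y_j|+|A_jX_j|$, and so $\P(|B_j|>t)\le Ct^{-\alpha_j}$. Hence the series \eqref{series} converges and gives a solution independent of $(W,\bfB)$. We work with this solution, fix a coordinate and take $\Sigma=\{-1,1\}$. By (ii), $h$ is bounded. So \eqref{identity}, \eqref{small} and \eqref{A2} show that $D$ is bounded.

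Let $\Xi=(|Y|\wedge t)^\alpha-(|AX|\wedge t)^\alpha$, so that $D(t)=\E\Xi$, and let $e(t)=\E(|B|\wedge t)^\alpha$. Choose $z$ with $\P(|X|\le z)\ge3/4$. From $|B|\wedge t\le|Y|\wedge t+|AX|$ we get
\[
\Xi\ge2^{-\alpha}(|B|\wedge t)^\alpha-2|AX|^\alpha .
\]
By independence,
\[
\E[\Xi;|X|\le z]\ge\tfrac34\,2^{-\alpha}e(t)-2z^\alpha .
\]
On $\{|X|>z\}$ we use $\big||Y|\wedge t-|AX|\wedge t\big|\le|B|\wedge t$. If $\alpha\le1$, it gives $\Xi\ge-(|B|\wedge t)^\alpha$, and so
\[
D(t)\ge\big(\tfrac38-\tfrac14\big)e(t)-2z^\alpha .
\]
If $\alpha>1$, convexity gives $\Xi\ge-\alpha|AX|^{\alpha-1}(|B|\wedge t)$. By independence and H\"older's inequality,
\[
D(t)\ge\tfrac34\,2^{-\alpha}e(t)-2z^\alpha-\alpha\,e(t)^{1/\alpha}\,\E|X|^{\alpha-1},
\]
where $\E|X|^{\alpha-1}<\infty$ because $h$ is bounded. In both cases $e(t)$ is bounded, which is \eqref{B1}. \qed

\section{Appendix}
\begin{lem}\label{lip}
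Let $\varphi$ be Lipschitz on $S_l$. Let $x,y$ belong to the subspace of the $l$-th block, and let $N=\max(|x|_\alpha,|y|_\alpha)$. Then, with $C$ independent of $t\in(0,\infty]$,
\[
|\Phi_t(x)-\Phi_t(y)|\le C\sum_{j\in I_l,\,\alpha_j\le1}|x_j-y_j|^{\alpha_j}+C\sum_{j\in I_l,\,\alpha_j>1}|x_j-y_j|\,N^{1-1/\alpha_j}.
\]
\end{lem}
\begin{proof}
Since $\Phi_t(\delta_rx)=r\Phi_{t/r}(x)$, we may assume that $N=|x|_\alpha=1$. As $\min(1,u)\le u^s$ for $0<s\le1$, it suffices to bound the left side by $C\min(1,\max_j|x_j-y_j|)$. It is at most $2\|\varphi\|_\infty$, so we may assume that $y$ is so close to $x$ that $1/2\le|y|_\alpha\le1$. On the set $\{1/2\le|z|_\alpha\le1\}$ we have $|z|_\alpha=\max_j\max(|z_j|^{\alpha_j},1/2)$, which is a Lipschitz function of $z$. Hence $\omega$ is Lipschitz on this set, and so is $\Phi_t$, uniformly in $t$.
\end{proof}

\begin{lem}\label{Lell}
In the setting of Section \ref{onedim}, for $\sigma=\pm1$ and $t\ge1$,
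\[
\int_{t^{-\alpha}}^1\beta_\sigma(v)\,v^{1/\alpha-1}dv=\alpha\,\ell_\sigma(t)+O(1).
\]
\end{lem}
\begin{proof}
Let $p(s)=\P(\sigma\chi B>s\mid W)$, so that $s<b_\sigma(W,v)$ if and only if $v<p(s)$. On triples $(W,s,v)$ with $s>0$ and $0<v<1$, consider the measure
\[
\pi=\mathbf 1_{\{v<p(s)\}}(a/v)^{1-1/\alpha}\,ds\,dv\,d\P .
\]
The left side of the claim is $\pi(v\ge t^{-\alpha})$, and $\alpha\ell_\sigma(t)=\pi(s\le t)$. The symmetric difference of these two sets is covered by three sets of bounded measure. First,
\[
\pi(s\le t,\ v<t^{-\alpha})\le\alpha\E|A|^{\alpha-1}\le\alpha .
\]
Second, if $s>t$ and $v\ge at^{-\alpha}$, then $(a/v)^{1-1/\alpha}\le s^{\alpha-1}$, so
\[
\pi(s>t,\ v\ge at^{-\alpha})\le\E\int_0^\infty s^{\alpha-1}p(s)\,ds\le\E|B|^\alpha .
\]
Third, by H\"older's inequality,
\begin{align*}
\pi(t^{-\alpha}\le v<at^{-\alpha})&=\E\int_0^1\mathbf 1_{\{t^{-\alpha}\le v<at^{-\alpha}\}}\,b_\sigma(W,v)\,(a/v)^{1-1/\alpha}dv\\
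&\le\|B\|\,(\E a\log^+a)^{1-1/\alpha}.\qedhere
\end{align*}
\end{proof}

\end{document}
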